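\documentclass[aps,prb,preprint,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Jin}{J_{\rm in}}
\newcommand{\Jout}{J_{\rm out}}
\newcommand{\Win}{W_{\rm in}}
\newcommand{\Wout}{W_{\rm out}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Blockade of Cooper pairs at a quantum Hall edge for arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite contact between a gapped superconductor and a quantum Hall edge is
considered, with no restriction on its strength or internal structure. Its low
energy limit is assumed to be a conformally invariant boundary condition. For
any edge which carries charge in one direction, Abelian or not, a fixed point
with non-zero conductance is shown to have a local perturbation of scaling
dimension at most $\nu/2$. For filling $\nu<2$ every stable junction is
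therefore insulating, with a conductance at most of order $T^{4/\nu-2}$. The
bound on the dimension, the threshold and the exponent are all sharp. On Jain
and integer edges, stable non-Fermi-liquid scattering is excluded altogether.
This gives $G\sim T^{8p}$ at $\nu=n/(2pn+1)$ for $n\ge2$ and $p\ge1$, and
$G(T=0)\le4\lfloor\nu/2\rfloor e^2/h$ at integer $\nu$, for arbitrary
interactions in the contact.
\end{abstract}
\pacs{73.43.Jn, 74.45.+c, 71.10.Pm}
\maketitle

A superconductor gives up charge in units of $2e$, while a quantum Hall fluid
accepts charge only into the correlated states at its edge~\cite{Wen}. The two
are poorly matched. Fisher~\cite{Fisher} showed that on a Laughlin edge, with
$1/\nu$ an odd integer, the pair tunnelling operator has scaling dimension
$2/\nu$. To second order in the tunnelling amplitude the conductance then
vanishes as $T^{4/\nu-2}$. At $\nu=1$ this is purely a ``Pauli blockade'', and
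he found that it is lifted at $\nu=2$.

Experiments have since moved well away from weak tunnelling. Andreev processes
are seen with highly transparent contacts to graphene, at both
integer~\cite{Lee,Zhao} and fractional~\cite{Gul} fillings. Such a contact may
contain resonant levels, local moments or trapped quasiparticles. It is natural
to ask whether any contact, however constructed, can lift the blockade.

Perturbation theory cannot decide this, and existing results beyond it are of
two kinds. For non-interacting electrons, particle-hole symmetry of the
scattering matrix enforces the blockade of a single channel at any
transparency~\cite{Beri,Ostaay}. With interactions, one selects particular fixed
points, usually perfect normal and perfect Andreev reflection, and tests their
stability. This has been done for quantum wires~\cite{ACZ,Fidkowski} and for
Laughlin edges~\cite{Schiller1}. In particular, Fidkowski {\it et
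al.}~\cite{Fidkowski} found that a single channel in contact with an ordinary
superconductor has a stable Andreev fixed point only when its Luttinger
parameter exceeds two. Extended contacts have been treated in a similar
spirit~\cite{Schiller2,Tam}.

The obstacle to a general answer is that the list of fixed points is unknown.
Conformal boundary conditions have not been classified even for two free bosons,
and quantum impurities often flow to non-Gaussian ones~\cite{AL}. General
constraints have come from the conformal bootstrap~\cite{CMW,Furuta}. For
several level-one current algebras, Collier, Maz\'a\v{c} and Wang~\cite{CMW}
found that stable boundaries have the spectrum of the simplest ones, numerically
in most cases and analytically for $E_8$.

In this paper I show that no list is needed. Let $\nu_+$ and $\nu_-$ be the
conductances, in units of $e^2/h$, of the downstream and upstream edge modes, so
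that $\nu=\nu_+-\nu_-$, and put $\kappa=\nu_++\nu_-$. One has $\kappa=\nu$ for
every fully chiral edge, and also when the upstream modes are neutral, as on the
disordered $\nu=2/3$ edge~\cite{KFP}. Let $\Delta_1$ be the lowest dimension of
a local junction operator of even fermion parity, other than the identity. A
fixed point is called {\it stable} if $\Delta_1\ge1$. Otherwise it has a relevant
perturbation and can be reached only by tuning. The central result is that at
every fixed point
\begin{equation}
G(T=0)\neq0\quad\Longrightarrow\quad\Delta_1\le\kappa/2 .
\label{main}
\end{equation}
For $\kappa<2$ a stable junction is thus insulating. It will follow that its
conductance obeys
\begin{equation}
G(T)=O(T^{4/\kappa-2}),\qquad T\to0 .
\label{law}
\end{equation}
Fisher's weak coupling law for Laughlin states is therefore an upper bound for
all stable junctions on all edges with $\kappa=\nu<2$. I then show that on Jain
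and integer edges every stable fixed point scatters electrons linearly. This
fixes the exponent for the Jain states, and shows that one channel stays
blocked at every odd integer filling.

The idea is to advance the phase of the superconductor by $2\pi$ with a voltage
pulse. Since the Hamiltonian returns to itself, the pulse acts as a local
operator, whose mean dimension is set by the Joule heat it produces. This
operator is partly the identity. But the pulse also transfers charge, and charge
cannot leave along the edge without carrying energy. That limits the weight of
the identity, and what remains has dimension at most $\kappa/2$.

Consider then a contact of finite size to a grounded, fully gapped
superconductor of phase $\theta$. With $\hbar=e=1$ the Hamiltonian is
\begin{equation}
H(\theta)=H_{\rm edge}+e^{i\theta N/2}H_{\rm junc}\,e^{-i\theta N/2},
\qquad H(\theta+2\pi)=H(\theta).
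\label{model}
\end{equation}
Here $N$ counts the electrons outside the condensate, including those on any
levels in the contact. The edge is a unitary conformal field theory with
short-ranged interactions and an arbitrary neutral sector. The term $H_{\rm
junc}$ is any local Hamiltonian which conserves $N$ modulo two.

As is usual for quantum impurities, I assume that the low energy limit of
Eq.~(\ref{model}) is a unitary, conformally invariant boundary
condition~\cite{Cardy,AL}. This is the one hypothesis made about the dynamics.
The standard properties of such a fixed point that we need are as follows.

All edge fields will be evaluated next to the junction, as functions of real
time $t$, so that the mode velocities drop out. Let $\Jin(t)$ and $\Jout(t)$ be
the total currents of the modes arriving at and leaving the junction. The
incoming fields by themselves have the correlations of the clean edge, and so do
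the outgoing ones. In particular each current obeys
\begin{equation}
[J(t),J(t')]=\frac{i\kappa}{2\pi}\,\delta'(t-t').
\label{km}
\end{equation}
No linear relation between $\Jin$ and $\Jout$ is assumed. Conformal invariance
says that the incoming and outgoing energy currents are one and the same
operator, $\cE(t)$. From it one forms
\begin{equation}
H_*=\int\!dt\,\cE,\qquad \tilde H_*=\int\!dt\,t^2\cE,\qquad
L=\int\!dt\,w\,\cE,\qquad w(t)=\frac{1+t^2}{2}.
\label{gens}
\end{equation}
These act on the space $\cH$ generated from the ground state $|0\rangle$ by the
local operators at the junction. The Hamiltonian $H_*$ is non-negative. So is
$\tilde H_*$, which is unitarily equivalent to it under $t\to-1/t$. The
eigenstates of $L$ correspond one to one to the local scaling operators, and the
eigenvalues are their dimensions~\cite{Cardy,LM}. Hence
$\Delta_1\le\langle\chi|L|\chi\rangle$ for any normalized even state $\chi$
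orthogonal to $|0\rangle$. Finally, put $t=\tan(\alpha/2)$, so that
$d\alpha=dt/w$ and $-\pi<\alpha<\pi$. For a primary field $O$ of dimension
$\Delta$, the operator $L$ generates translations of $w^\Delta O$ in $\alpha$.

For a smooth real function $F(t)$ of compact support let $V=dF/dt$ and
$W=\exp(-i\int dt\,FJ)$, where $J$ is either current. The energy current is
$(\pi/\kappa)J^2$ plus a neutral part which commutes with $J$, so
Eq.~(\ref{km}) gives
\begin{equation}
W^\dagger JW=J+\frac{\kappa V}{2\pi},\qquad
W^\dagger\cE\,W=\cE+VJ+\frac{\kappa V^2}{4\pi}.
\label{weyl}
\end{equation}
The state $\Win|0\rangle$ describes an edge biased by the voltage $V(t)$.

We first show that the mean current at a fixed point is exactly linear in the
bias. Scale invariance fixes
$\langle\Jout(t)\Jin(0)\rangle=r\langle\Jin(t)\Jin(0)\rangle$, with a real
constant $|r|\le1$. In imaginary time the incoming fields are analytic in the
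upper half plane and the outgoing ones in the lower half plane. Following
Ref.~\cite{MPR}, expand a product of incoming currents about a point of the upper
half plane in quasi-primary fields and their derivatives. Only a quasi-primary
field of dimension one has a two-point function with $\Jout$, and the only such
field built from $\Jin$ is $\Jin$ itself. Therefore
\begin{equation}
\langle\Jout(\zeta)\Jin(z_1)\cdots\Jin(z_m)\rangle
=r\,\langle\Jin(\zeta)\Jin(z_1)\cdots\Jin(z_m)\rangle ,
\label{ope}
\end{equation}
where the right side is the rational function given by Wick's theorem. Continuing
to real time gives the same identity for every ordering of the operators.
Expanding $\Win$ and using Eq.~(\ref{weyl}), we find
\begin{equation}
\langle0|\Win^\dagger\Jout(t)\Win|0\rangle=\frac{r\kappa V(t)}{2\pi}.
\label{ohm}
\end{equation}
The current into the superconductor is $\Jin-\Jout$, so
\begin{equation}
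G(T=0)=g\,e^2/h,\qquad g=\kappa(1-r)\ge0 .
\label{gdef}
\end{equation}
If $g=0$ the field $\Jin-\Jout$ has a vanishing two-point function, and is
therefore zero.

Now let the phase depend on time, $\theta=2F(t)$, and let $U[F]$ be the
evolution operator in the interaction picture with respect to $H(0)$. The phase
can be removed from the junction by the gauge transformation
$\exp[-i\sum_a\int dx\,F(t-x/v_a)\rho_a(x)]$, where $\rho_a$ and $v_a$ are the
charge density and velocity of edge mode $a$. Levels inside the contact are
rotated by $F(t)$. This transformation moves with the modes, so it leaves the
free evolution of the edge unchanged. It equals $\Win$ at early times and $\Wout$
at late times. Hence, up to a phase,
\begin{equation}
U[F]=\Wout^\dagger\Win .
\label{smatrix}
\end{equation}
The size of the contact, and the charge stored in it, leave additional terms of
the form $V(t)O(t)$ with $O$ local and even. For a pulse of duration $\tau$ and
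fixed area, a component of $O$ with dimension $\Delta$ contributes at order
$\tau^{-\Delta}$. We may suppose that $\Delta_1>0$, since otherwise
Eq.~(\ref{main}) holds trivially. Equation~(\ref{smatrix}) is then exact in the
scaling limit $\tau\to\infty$, and we measure time in units of $\tau$.

Let $F$ rise from $0$ to $\pi$ in a bounded interval, remain at $\pi$, and return
to zero after some late time $t_1$. On the plateau the Hamiltonian is
$H(2\pi)=H(0)$. The evolution therefore factorizes, $U[F]=U_2U_1$, where $U_1$
describes the rise and $U_2$ the return. The phase slip $U_1$ is the time-ordered
exponential of $H(\theta(t))-H(0)$, an even local operator which vanishes outside
a bounded interval. So $\Psi=U_1|0\rangle$ is a normalized {\it even state in}
$\cH$. This is where the charge of the Cooper pair enters.

By causality $U_2$ commutes with the outgoing fields at times $t<t_1$. Their
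averages in $\Psi$ can thus be computed in the state
$\Wout^\dagger\Win|0\rangle$, with $t_1$ as large as we please. By
Eq.~(\ref{weyl}),
\begin{equation}
\Wout\Jout\Wout^\dagger=\Jout-\frac{\kappa V}{2\pi},\qquad
\Wout\,\cE\,\Wout^\dagger=\cE-V\Jout+\frac{\kappa V^2}{4\pi}.
\end{equation}
In the state $\Win|0\rangle$ the average of $\cE$ is $\kappa V^2/4\pi$, and that
of $\Jout$ is given by Eq.~(\ref{ohm}). We obtain the laws of Ohm and Joule,
\begin{equation}
\langle\Jout(t)\rangle_\Psi=-\frac{gV(t)}{2\pi},\qquad
\langle\cE(t)\rangle_\Psi=\frac{gV(t)^2}{2\pi}.
\label{joule}
\end{equation}
From here on $F$ and $V$ refer to the rise alone, with $\int V dt=\pi$. Then
\begin{equation}
\int\!dt\,\langle\Jout\rangle_\Psi=-\frac g2,\qquad
\langle L\rangle_\Psi=\frac{g\eta}{4},\qquad
\eta=\frac2\pi\int\!dt\,wV^2 .
\label{psi}
\end{equation}
The Lorentzian $V=1/(1+t^2)$, familiar from the theory of minimal
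excitations~\cite{Levitov}, has $\eta=1$. Pulses of compact support come
arbitrarily close to this value.

The number $g/4$ is the dimension of a phase slip in an Ohmic
environment~\cite{Schmid,KF}. At a general fixed point, however, it is only an
average, and does not bound $\Delta_1$. For example, the free $\nu=2$ junction
has arbitrarily small $g$ and no relevant operator. In that case $\Psi$ is
mostly the ground state. We need to control this component.

To do so, let $\chi$ be a normalized state with finite $\langle L\rangle_\chi$,
and suppose that $j(t)=\langle\Jout(t)\rangle_\chi$ has $\int wj^2dt<\infty$. The
averages of $H_*$ and $\tilde H_*$ in the state $\Wout\chi$ are non-negative. By
Eq.~(\ref{weyl}) this means that, for $u(t)=1$ and for $u(t)=t^2$,
\begin{equation}
\int\!dt\,u\Big[\langle\cE\rangle_\chi+yj+\frac{\kappa y^2}{4\pi}\Big]\ge0
\label{pos}
\end{equation}
for every smooth $y(t)$ of compact support with $\int y\,dt=0$. In both cases
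$\int dt/u$ diverges, so such functions are dense in $L^2(u\,dt)$. Indeed the
constraint can be met at arbitrarily small cost, by changing $y$ at large $|t|$
if $u=1$ and near $t=0$ if $u=t^2$. We may therefore let $y\to-2\pi j/\kappa$,
which gives $\int u\langle\cE\rangle_\chi dt\ge(\pi/\kappa)\int uj^2dt$. Average
the two inequalities, and apply the Schwarz inequality with $\int dt/w=2\pi$. The
result is
\begin{equation}
\langle L\rangle_\chi\ \ge\ \frac\pi\kappa\int\!dt\,wj^2\ \ge\
\frac{1}{2\kappa}\Big(\int\!dt\,j\Big)^2 .
\label{sug}
\end{equation}
For a conserved charge this is the usual unitarity bound. Here it has been
obtained without charge conservation at the junction.

Suppose now that $g>0$. Let $a=\langle0|\Psi\rangle$ and $P=1-|a|^2$. Since
$\langle L\rangle_\Psi>0$ we have $P>0$, and we take
\begin{equation}
\chi=P^{-1/2}\big(\Psi-a|0\rangle\big).
\end{equation}
The current in this state is
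$j=P^{-1}[\langle\Jout\rangle_\Psi-2\,{\rm Re}(a^*c)]$, where
$c(t)=\langle0|\Jout(t)|\Psi\rangle$. The interference term carries no charge.
To see this, note that the two-point function of $\Jout$ implies
\begin{equation}
w\Jout(t)|0\rangle=\frac{\sqrt\kappa}{2\pi}\sum_{m\ge1}\sqrt m\,e^{im\alpha}|m\rangle,
\end{equation}
with orthonormal states satisfying $L|m\rangle=m|m\rangle$. It follows that
\begin{equation}
\int\!dt\,w|c|^2=\frac{\kappa}{2\pi}\sum_{m\ge1}m\,|\langle m|\Psi\rangle|^2
\le\frac{\kappa}{2\pi}\langle L\rangle_\Psi ,
\end{equation}
so Eq.~(\ref{sug}) applies to $\chi$. Moreover $\int c\,dt=\int wc\,d\alpha=0$,
because there is no $m=0$ term. Equation~(\ref{psi}) then gives
\begin{equation}
\int\!dt\,j=-\frac{g}{2P},\qquad \langle L\rangle_\chi=\frac{g\eta}{4P}.
\label{chi}
\end{equation}
Substituting in Eq.~(\ref{sug}) we find $g\eta/4P\ge g^2/8\kappa P^2$, that is
$g/P\le2\kappa\eta$. Since $\chi$ is even and orthogonal to $|0\rangle$,
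\begin{equation}
\Delta_1\le\langle L\rangle_\chi\le\frac{\kappa\eta^2}{2}.
\end{equation}
Letting $\eta\to1$ establishes Eq.~(\ref{main}). Notice that $g$ has cancelled.
A weakly conducting fixed point obeys the same bound as a perfectly conducting
one.

The temperature dependence follows by expanding about the fixed point which the
junction actually reaches. If it is stable and $\kappa<2$, then $g=0$ and
$\Jin=\Jout$. The fixed point conserves $Q=\int J\,dt$, and scaling operators can
be labelled by their charge. By gauge invariance an operator of charge $Q$ enters
the effective Hamiltonian with a factor $e^{iQ\theta/2}$. The periodicity in
Eq.~(\ref{model}) then allows only even integer $Q$. By Eq.~(\ref{sug}) the
lowest dimension $\delta$ of an allowed charged operator satisfies
\begin{equation}
\delta\ge2/\kappa>1 .
\label{delta}
\end{equation}
Neutral perturbations alone transfer no d.c.\ current to the superconductor. The
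leading contribution is of second order in a charged operator, and the Kubo
formula gives $G\sim T^{2\delta-2}$, as in Refs.~\cite{Fisher,KF}. This is
Eq.~(\ref{law}). The expansion parameter is now the temperature, and the bare
coupling is arbitrary. Marginally irrelevant neutral operators can add
logarithms, but these do not spoil the bound. If $\delta>2/\kappa$ they are
overcome by the extra power of $T$. If $\delta=2/\kappa$ the operator is a pure
exponential of the charge boson, and is decoupled from the neutral sector.

The exponent in Eq.~(\ref{law}) is generically attained whenever the edge has a
pair operator with no neutral part. Every stable junction then has the same
power law, unless the coefficient happens to vanish. It is $T^{10}$ at $\nu=1/3$,
$T^6$ for the Moore--Read edge at $\nu=1/2$, and $T^4$ for the disordered edge at
$\nu=2/3$.

Equation~(\ref{main}) is also sharp. Perfect Andreev reflection,
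$\Jout=-\Jin$, has a phase slip operator of dimension exactly $\kappa/2$, both on
a Laughlin edge and in a single channel wire with Luttinger parameter
$\kappa$~\cite{KF,Fidkowski}. For $\kappa<2$ this is its lowest operator. For
$\kappa>2$ that fixed point is stable, and at $\kappa=2$ one has Fisher's
conducting $\nu=2$ junction. So the threshold cannot be raised.

Two extensions need no further work. First, suppose the system has an internal
unitary symmetry commuting with $N$, such as spin rotation. Then $U_1$ and $\chi$
are invariant, so the symmetry cannot forbid the relevant operator. Second,
suppose charge is exchanged in units of $q$ rather than two. Taking
$\int V dt=2\pi/q$ multiplies the charge in Eq.~(\ref{chi}) by $2/q$ and
$\langle L\rangle_\chi$ by $4/q^2$, so that
\begin{equation}
\Delta_1\le2\kappa/q^2 .
\end{equation}
A topological superconductor with an isolated Majorana mode has $q=1$. Even such a
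contact therefore cannot conduct stably if $\kappa<1/2$. This agrees with the
single channel threshold in Ref.~\cite{Fidkowski}.

For an edge with several modes, $\Jin=\Jout$ still leaves room for non-trivial
scattering in the neutral sector, which could change $\delta$. I now exclude this
for the Jain states, $\nu=n/(2pn+1)$ with $p\ge1$. Their edge has $n$
co-propagating branches with $K$-matrix $K_{ij}=\delta_{ij}+2p$~\cite{Wen}. The
electron operators $\psi_i$ have dimension $p+\frac12$. An operator which adds
$m_i$ electrons to branch $i$ has dimension at least
\begin{equation}
\tfrac12\sum_im_i^2+pQ^2,\qquad Q=\sum_im_i ,
\label{jaindim}
\end{equation}
with equality for a pure exponential. Let $\cH_{\rm in}\subset\cH$ be the subspace
generated from $|0\rangle$ by the incoming electron fields. It is a copy of the
electron sector of the clean edge.

At a stable fixed point we already know that $Q$ is conserved. The state
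corresponding to an outgoing electron thus has $Q=1$ and $L=p+\frac12$. Suppose it
has a component orthogonal to $\cH_{\rm in}$, and call this component $\chi$ after
normalization. It is odd and has the same $Q$ and $L$.

Let $J_i$ be the incoming current in branch $i$, and put $\cJ_i=J_i+2p\Jin$. This
current obeys Eq.~(\ref{km}) with $\kappa$ replaced by $K_{ii}=2p+1$. With $F$
rising from $0$ to $\pi$ as before, consider
\begin{equation}
E_i=\exp\Big(2i\int\!dt\,F\cJ_i\Big).
\end{equation}
For a sharp step this is the bosonization formula for $\psi_i$. For a smooth step
it is an odd unitary operator built from incoming fields in a bounded time
interval~\cite{PS}. It transforms $\cE$ as in Eq.~(\ref{weyl}), with $V\to-2V$.
The state $E_i\chi$ is even. It is orthogonal to $|0\rangle$, since
$E_i^\dagger|0\rangle$ lies in $\cH_{\rm in}$.

Because $\chi$ is an eigenstate of $L$, the quantity $q_i=2\pi
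w\langle\cJ_i(t)\rangle_\chi$ is independent of time. Hence
\begin{equation}
\langle L\rangle_{E_i\chi}=(p+\tfrac12)-q_i+(p+\tfrac12)\eta .
\end{equation}
Now $\sum_i\cJ_i=(2pn+1)\Jin$ and $Q=1$, so $\sum_iq_i=2pn+1$. At least one $q_i$
is therefore as large as $2p+1/n$. Choosing that branch and letting $\eta\to1$ we
obtain
\begin{equation}
\Delta_1\le1-1/n,
\end{equation}
which contradicts stability.

Each outgoing electron state thus lies in $\cH_{\rm in}$. By Eq.~(\ref{jaindim})
the only states there with $Q=1$ and $L=p+\frac12$ are the incoming electrons. So
$\psi_{{\rm out},i}=\sum_jS_{ij}\psi_{{\rm in},j}$, with $S$ unitary. The edge
fields then continue analytically through the junction, and $\cH$ is a sum of
sectors of the clean edge. The $2pn+1$ quasiparticle sectors are distinguished by
their charge modulo one, so operators of even integer charge have the dimensions
given by Eq.~(\ref{jaindim}). For $n\ge2$ the minimum is $\delta=4p+1$, with the
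two electrons in different branches. Thus
\begin{equation}
G(T)\sim T^{8p},\qquad \nu=\frac{n}{2pn+1},\quad n\ge2,
\label{jain}
\end{equation}
unless the coefficient vanishes accidentally. This is the exponent one would find
at weak coupling. What has been shown is that no stable junction at
$\nu=2/5,\,3/7,\,4/9,\dots$ can do better than $T^8$.

Consider finally integer filling $\nu=n$, where a stable fixed point need not
conserve charge. Write the incoming electrons as $2n$ Majorana fields
$\gamma_b(\alpha)$, including the factor $w^{1/2}$, normalized so that
\begin{equation}
\{\gamma_b(\alpha),\gamma_{b'}(\alpha')\}=2\pi\delta_{bb'}\,\delta(\alpha-\alpha'),
\qquad -\pi<\alpha,\alpha'<\pi .
\label{car}
\end{equation}
Suppose again that the fixed point is stable, and that an outgoing fermion state
has a normalized component $\chi$ orthogonal to $\cH_{\rm in}$. It is odd and has
$L=\frac12$. Fix $b$ and insert a complete set of eigenstates of $L$:
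\begin{equation}
C(\alpha-\alpha')=\langle\chi|\gamma_b(\alpha)\gamma_b(\alpha')|\chi\rangle
=\sum_kc_k\,e^{-i\omega_k(\alpha-\alpha')}.
\end{equation}
Here $c_k>0$, and $\omega_k+\frac12$ is the dimension of an even state orthogonal
to $|0\rangle$. Stability requires $\omega_k\ge\frac12$.

For real square integrable $f$ on $(-\pi,\pi)$, Eq.~(\ref{car}) says that the
square of $\int f\gamma_b\,d\alpha$ is the number $\pi\int f^2d\alpha$. With $\hat
f(\omega)=\int fe^{i\omega\alpha}d\alpha$, this gives the sum rule
$\sum_kc_k|\hat f(\omega_k)|^2=\pi\int f^2d\alpha$. Apply it to $f=\cos(\alpha/2)$
and to its derivative $f'$. Since $f(\pm\pi)=0$, the transform of $f'$ is
$-i\omega\hat f$. Also $\int f'^2d\alpha=\frac14\int f^2d\alpha$. Combining the two
sum rules,
\begin{equation}
\sum_kc_k\big(\omega_k^2-\tfrac14\big)|\hat f(\omega_k)|^2=0,\qquad
\hat f(\omega)=\frac{\cos\pi\omega}{\frac14-\omega^2}.
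\end{equation}
No term is negative, so each vanishes, and every $\omega_k$ is one of
$\frac12,\frac32,\frac52,\dots$. The condition
$C(\alpha)+C(-\alpha)=2\pi\delta(\alpha)$ then fixes the total weight at each of
these frequencies to be one. So for every $b$ the function $C$ is the ground state
correlation function. But $\cE$ is a sum of point-split bilinears
$\gamma_b\partial\gamma_b$, with their ground state value subtracted. Hence
$\langle\cE\rangle_\chi=0$ and $\langle L\rangle_\chi=0$, whereas $L=\frac12$ on
$\chi$.

This contradiction shows that $\gamma_{\rm out}=S\gamma$, with $S$ a real
orthogonal matrix. In other words, for any number of channels, every
non-Fermi-liquid fixed point has an even relevant operator. At a stable fixed
point $\cH$ is then a sum of copies of the free fermion Fock space. A second copy
would contain an even state of dimension $0$ or $\frac12$, so there is only one.

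The phase slip gives one more condition. Let $R(F)\in SO(2n)$ represent the change
of the phase of every electron by $F$, so that $R(\pi)=-1$. By
Eq.~(\ref{smatrix}), $U_1$ transforms $\gamma_{\rm out}(t)$ by the matrix
\begin{equation}
R(-F(t))\,S\,R(F(t))\,S^{-1},
\end{equation}
which traces a closed loop in $SO(2n)$. The operator implementing such a loop on
Fock space is even precisely when the loop lifts to a closed loop in ${\rm
Spin}(2n)$~\cite{PS}. By continuity this depends only on $\det S$. For $S=1$ the
loop is constant. If $S$ reverses a single Majorana field, the loop is a rotation
through $2\pi$ in one plane, whose lift is not closed. Since $U_1$ is even, we
must have $\det S=1$.

We can now use the known results for linear scattering~\cite{Beri,BDWA}. The
conductance is $2e^2/h$ times the sum of the $n$ Andreev reflection eigenvalues,
which lie between zero and one. Those strictly between zero and one are doubly
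degenerate, and the number equal to one is even when $\det S=1$. The non-zero
eigenvalues therefore come in pairs, and
\begin{equation}
G(T=0)\le\frac{4e^2}{h}\Big\lfloor\frac\nu2\Big\rfloor,\qquad \nu\ \text{an integer},
\end{equation}
at every stable junction. At odd filling one channel remains Pauli blockaded,
whatever the interactions in the contact.

In summary, the blockade of Cooper pairs does not depend on weak coupling. Given
that a finite contact flows to a conformal fixed point, it follows from the
periodicity of the superconducting phase and the positivity of energy, for every
edge with $\kappa<2$. I have not proved that hypothesis, and the argument does not
give the temperature below which the asymptotic laws set in. That scale can be very
low for a long contact, particularly one with nearly decoupled zero modes. An
Andreev signal which persists on cooling at $\kappa<2$ should then be attributed to
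such a crossover, to a tuned resonance, or to low-lying states in the
superconductor, such as those in vortex cores~\cite{Schiller2}. The stable junctions
of fractional edges with $\kappa>2$, and the effect of unscreened Coulomb
interactions, remain to be determined.

\end{document}
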